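\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bx}{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\X}{\mathbf X}
\begin{document}
\begin{center}
{\Large\bf A short proof of the duality theorem for interior capacities of
condensers with~infinitely many plates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small{\bf Abstract.} For a consistent kernel on a locally compact space,
N.~Zorii proved that the interior capacity of a condenser with countably many
arbitrary plates is the extremal value of a dual minimum energy problem, which
is solvable whenever that value is finite. We give a short proof of this
theorem, including the description of all solutions and the formulas for the
capacitary constants. It rests on an elementary identity, which exhibits the
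admissible class of the dual problem as the polar of the original one. No
exhaustion by compact condensers, completeness theorem, or subadditivity of
capacity is needed. The identity also bounds the potentials of capacitary
distributions on their supports, without the earlier assumption that the kernel
vanish at infinity.}\bigskip

{\bf\large 1. Introduction}\medskip

This note concerns interior capacities of condensers, that is, of countable,
locally finite families of sets $A_i$ with signs $\alpha_i=\pm1$. The capacity
is the reciprocal of the infimum of the energy over a convex class $P$ of
signed measures, whose part on $A_i$ gives a fixed weight $g$ a prescribed
integral $a_i$.

For a single set the theory is due to H.~Cartan~\cite{Car} and
B.~Fuglede~\cite{F1}; for finitely many compact plates, see
M.~Ohtsuka~\cite{O}. When the plates are not compact, $P$ may contain no
measure of least energy. N.~Zorii found dual problems, with constraints on
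potentials instead of masses, that remain solvable. She did so for finitely many
plates in~\cite{Z0} and for countably many in~\cite[Theorems~2\,--\,4]{Z}.
Our purpose is to prove the latter result, restated as Theorem~1 below, more
simply.

The proof in~\cite{Z} has three main stages. The capacity is shown to be
continuous under exhaustion by compact condensers, by estimating a double
series (Lemma~5). A space of signed measures is shown to be strongly complete
(Theorem~7), so that minimizing nets converge. Then the potential of the limit
is studied by varying one plate at a time, with further arguments for the
uniqueness of the constants and the formulas for them (Lemmas~12 and~12$'$).
Fuglede's results on countable unions of sets of capacity zero and on potentials
of equivalent measures are also used. Exhaustion and strong completeness underlie
the subsequent work~\cite{Z1} as well.

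We start instead from the identity
\begin{equation}
\sum_i\ \text{``}\!\inf_{x\in A_i}\!\text{''}\
\frac{\alpha_ia_i\kappa(x,\nu)}{g(x)}=\inf_{\mu\in P}\,\kappa(\mu,\nu),
\label{intro}
\end{equation}
valid for {\it every\/} measure $\nu$ of finite energy (see Sec.~2 and~3 for
the notation). It serves three purposes. It turns the constraints of the dual
problem into ``$\kappa(\mu,\nu)\geqslant1$ for all $\mu\in P$'', so that duality
becomes a fact about the distance from the origin to a convex set. It holds
equally for the measures in $P$ with compactly supported parts, which replaces
the exhaustion. Finally, it identifies the capacitary constants as the terms on
its left, so that their uniqueness and the formulas for them come from
comparing two series term by term.

Several ingredients are known. The inequality $\leqslant$ in~(\ref{intro}) is
essentially in~\cite[Sec.~15]{Z}; what we add is the reverse inequality and
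the use made of the equality. In convex analysis, (\ref{intro}) corresponds to
the additivity of support functions. For positive measures, Fuglede
\cite[Sec.~3.1 and Theorem~3.7]{F4} expressed constraints on potentials by
linear inequalities and deduced solvability from consistency; see
also~\cite{F3} for convex duality in capacity theory. The compactness argument
in Lemma~3 is Zorii's \cite[Sec.~11]{Z}, condensed here to one estimate, and
Lemma~4 adapts the usual nearest-point argument
(cf.~\cite[Lemma~4.1.1]{F1}). No result on condensers is assumed: we quote only
the basic facts listed in Sec.~2.

The results are stated in Sec.~4, and Theorem~1 is proved in Sec.~5\,--\,7.
Sec.~8 is a supplement, in which \cite[Theorem~5]{Z} is obtained with one
hypothesis removed.\bigskip

{\bf\large 2. Preliminaries: energies, topologies, consistent
kernels}\nopagebreak\medskip

Let $\X$ be a locally compact Hausdorff space. Measures are real Radon measures
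on $\X$, and {\it vague\/} convergence is convergence on each continuous
function of compact support. We write $S(\nu)$ for the support of $\nu$, and
$\mathfrak M^+(E)$ for the set of $\nu\geqslant0$ {\it concentrated\/} on
$E\subset\X$, meaning that $\X\setminus E$ is locally $\nu$-negligible.

The {\it kernel\/} $\kappa:\X\times\X\to(-\infty,\infty]$ is symmetric and lower
semicontinuous (l.s.c.), and nonnegative if $\X$ is noncompact. In particular,
it is bounded below. Potentials and mutual energies are
$$\kappa(x,\nu):=\int\kappa(x,y)\,d\nu(y),\qquad
\kappa(\nu,\nu'):=\int\kappa\,d(\nu\otimes\nu').$$
We assume $\kappa$ to be {\it positive definite\/}: $\kappa(\nu,\nu)\geqslant0$
whenever this is defined. Let $\cE$ be the set of measures $\nu$ of finite
energy, i.\,e., with $\kappa$ integrable for $|\nu|\otimes|\nu|$. Put
$\cE^+(E):=\cE\cap\mathfrak M^+(E)$ and $\cE^+:=\cE^+(\X)$. A nonnegative
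measure majorized by an element of $\cE^+$ is again in $\cE^+$. The following
facts are standard \cite{B,F1}.

\begin{itemize}
\item[(F1)] $\cE$ is a vector space, with the semidefinite scalar product
$\kappa(\nu,\nu')$ and the seminorm $\|\nu\|:=\kappa(\nu,\nu)^{1/2}$. For
$\nu\in\cE$ and $\sigma\in\cE^+$, the potential $\kappa(\cdot,\nu)$ is defined
$\sigma$-a.\,e.\ and $\sigma$-integrable, with integral $\kappa(\sigma,\nu)$.
\item[(F2)] Potentials of nonnegative measures are l.s.c. On
$\mathfrak M^+(\X)$ the energy is vaguely l.s.c., and so is
$\nu\mapsto\int\psi\,d\nu$ for any l.s.c.\ $\psi:\X\to[0,\infty]$.
\item[(F3)] A set of nonnegative measures that is bounded on each compact
subset of $\X$ is vaguely relatively compact.
\end{itemize}

The seminorm and the scalar product define the {\it strong\/} and the {\it
weak\/} topologies on $\cE$. Measures with $\|\nu-\nu'\|=0$ are called {\it
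equivalent}.\medskip

{\bf Definition 1.} The kernel is {\it consistent\/} if, for strongly bounded
nets in $\cE^+$, vague convergence implies weak convergence to the same
measure.\medskip

This is Fuglede's property $(CW)$, one of the two equivalent definitions used
in~\cite{Z}; see \cite{F1,F2}.

The {\it interior capacity\/} $C(E)$ of a set $E$ is the reciprocal of the
infimum of $\|\sigma\|^2$ over $\sigma\in\cE^+(E)$ of unit mass. Throughout,
$\inf\varnothing=\infty$, $1/\infty=0$ and $1/0=\infty$. Restricting measures to
compact sets, one sees that
\begin{equation}
C(E)>0\iff\text{some nonzero $\sigma\in\cE^+$ has compact support in $E$}.
\label{pos}
\end{equation}
An inequality holds {\it nearly everywhere\/} (n.\,e.) in $E$ if the points of
$E$ where it is false or undefined form a set of interior capacity zero. We put
$$\text{``}\!\inf_{x\in E}\!\text{''}\,f(x):=
\sup\{q\in\mathbb R:\ f\geqslant q\text{ n.\,e.\ in }E\}.$$
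\medskip

{\bf\large 3. Condensers. Associated measures; interior
capacity}\nopagebreak\medskip

{\bf 3.1.} Let a countable set $I$ be split into $I^+\ne\varnothing$ and $I^-$,
and put $\alpha_i:=\pm1$ for $i\in I^\pm$.\medskip

{\bf Definition 2.} A {\it condenser\/} is a family $\cA=(A_i)_{i\in I}$ of
nonempty subsets of $\X$ such that each compact set meets only finitely many of
them, and $\overline{A_i}\cap\overline{A_j}=\varnothing$ whenever
$\alpha_i\ne\alpha_j$.\medskip

Then $\overline\cA:=(\overline{A_i})_{i\in I}$ is also a condenser. If $\X$ is
compact, $I$ is finite. Write $A^\pm:=\bigcup_{i\in I^\pm}A_i$.

A {\it measure associated with\/} $\cA$ is an element $\mu=(\mu^i)_{i\in I}$ of
$\mathfrak M(\cA):=\prod_i\mathfrak M^+(A_i)$. Coordinatewise vague convergence
in $\mathfrak M(\overline\cA)$ is called {\it $\cA$-vague}. For $J\subset I$
the sum $\mu^J:=\sum_{i\in J}\mu^i$ is locally finite, so it is a measure
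depending vaguely continuously on $\mu$. The measure
$R\mu:=\mu^{I^+}-\mu^{I^-}$ has $\mu^{I^\pm}$ as its positive and negative
parts. Let $\cE(\cA)$ be the set of $\mu\in\mathfrak M(\cA)$ with $R\mu\in\cE$,
or equivalently with $\mu^{I^\pm}\in\cE^+$. In potentials, energies and
seminorms we write $\mu$ for $R\mu$; this also defines strong convergence and
equivalence in $\cE(\cA)$. For $\mu\in\cE(\cA)$ and $\nu\in\cE$,
\begin{equation}
\kappa(\mu,\nu)=\sum_i\alpha_i\kappa(\mu^i,\nu),\qquad
\|\mu\|^2=\sum_{i,j}\alpha_i\alpha_j\kappa(\mu^i,\mu^j),\label{series}
\end{equation}
and both series converge absolutely. Indeed, either $I$ is finite, or
$\kappa\geqslant0$ and one applies the countable additivity, with respect to the
measure, of the integral of a nonnegative l.s.c.\ function.\medskip

{\bf 3.2.} Let $g:\X\to(0,\infty)$ be continuous and let $a=(a_i)_{i\in I}$,
where $a_i>0$. Put
$$P_i:=\Bigl\{\sigma\in\cE^+(A_i):\int g\,d\sigma=a_i\Bigr\},\qquad
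P:=\cE(\cA)\cap\prod_iP_i.$$
Let $P_i^0$ consist of those $\sigma\in P_i$ whose support is a compact subset
of $A_i$, and let $P^0:=\cE(\cA)\cap\prod_iP_i^0$. These classes are convex.
(In~\cite{Z}, $P$ and $P^0$ are denoted by $\cE(\cA,a,g)$ and
$\cE^0(\cA,a,g)$.) For $\sigma\in P_i$ the sets $\{g>1/n\}$ have finite measure
and cover $\X$, so locally $\sigma$-negligible sets are
$\sigma$-negligible.\medskip

{\bf Definition 3.} The {\it interior capacity\/} of $\cA$ is
$${\rm cap}\,\cA:=1/w,\quad\text{where}\quad w:=\inf_{\mu\in P}\|\mu\|^2.$$

Let $\mathbb M(a)$ be the class of nets $(\mu_s)$ in $P^0$ with
$\|\mu_s\|^2\to w$. The $\cA$-vague cluster points of these nets in
$\mathfrak M(\overline\cA)$ form a set $\cM(a)$, and their strong cluster points
in $\cE(\overline\cA)$ form a set $\cM'(a)$. Multiplying $a$ by a positive
number multiplies the members of all three classes by that number.\medskip

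{\bf 3.3.} We keep the {\bf standing assumptions} of \cite[Sec.~5.2]{Z}: the
kernel is consistent; ${\rm cap}\,\cA>0$, that is, $P\ne\varnothing$; and, if
$I^-\ne\varnothing$,
\begin{equation}
g_{\inf}:=\inf_{A^+\cup A^-}g>0,\qquad\sup_{A^+\times A^-}\kappa<\infty,\qquad
|a|:=\sum_ia_i<\infty.\label{stand}
\end{equation}
\medskip

{\bf\large 4. The dual problems. Capacitary constants and
distributions}\nopagebreak\medskip

{\bf 4.1.} Let $\hat\Gamma$ be the set of $\nu\in\cE$ for which there are real
numbers $q_i$ with
\begin{equation}
\alpha_ia_i\kappa(x,\nu)\geqslant q_i\,g(x)\quad\text{n.\,e.\ in }A_i\quad
(i\in I),\qquad\sum_iq_i\geqslant1,\label{adm}
\end{equation}
and let $\Gamma:=\{\mu\in\cE(\overline\cA):R\mu\in\hat\Gamma\}$. Denote by
$\hat{\mathcal G}$ and $\mathcal G$ the sets of elements of least energy in
$\hat\Gamma$ and $\Gamma$, respectively.\medskip

{\bf Theorem 1} (Zorii \cite[Theorems~2\,--\,4, Corollaries~8 and~9]{Z}). {\it
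The standing assumptions imply
\begin{equation}
\inf_{\nu\in\hat\Gamma}\|\nu\|^2=\inf_{\mu\in\Gamma}\|\mu\|^2={\rm cap}\,\cA.
\label{dual}
\end{equation}
If $c:={\rm cap}\,\cA$ is finite, the following also hold.

{\rm(i)} Both infima are attained, and
$\varnothing\ne\cM(ca)\subset\cM'(ca)=\mathcal G$. The set $\mathcal G$ is an
equivalence class in $\cE(\overline\cA)$, and $\hat{\mathcal G}$ is the
equivalence class in $\cE$ that contains $R\mathcal G$.

{\rm(ii)} For $\nu=\omega\in\hat{\mathcal G}$, exactly one family $q_i=C_i$
satisfies~{\rm(\ref{adm})}. It is independent of $\omega$, its sum is $1$, and
\begin{equation}
C_i=\text{\rm``}\!\inf_{x\in A_i}\!\text{\rm''}\
\frac{\alpha_ia_i\kappa(x,\omega)}{g(x)}
=\frac{\alpha_i}{c}\,\kappa(\gamma^i,\gamma)
=\frac{\alpha_i}{c}\,\lim_s\kappa(\mu_s^i,\mu_s)\label{const}
\end{equation}
for every $\gamma\in\cM(ca)$ and every $(\mu_s)\in\mathbb M(ca)$.}\medskip

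The numbers $C_i$ are the {\it capacitary constants\/} of $\cA$.\medskip

{\bf Remark 1.} Requiring $\sum_iq_i=1$ in~(\ref{adm}), or prescribing
$q_i=C_i$ when $c<\infty$, gives subclasses of $\hat\Gamma$ and $\Gamma$ that
still contain $\hat{\mathcal G}$ and $\mathcal G$. The infima and the minimizers
are therefore unchanged, which gives \cite[Corollaries~10 and~12]{Z}.\medskip

{\bf 4.2.} Suppose $c<\infty$. Consider the condensers $\cK=(K_i)_{i\in I}$ of
positive capacity with compact $K_i\subset A_i$, ordered by inclusion of
plates. Let $\mathcal S(\cK)$ be the set of minimizers of the energy among
$\lambda\in\cE(\cK)$ with $\int g\,d\lambda^i=a_i\,{\rm cap}\,\cK$ for all $i$.
A measure $\gamma\in\cE(\overline\cA)$ is a {\it capacitary distribution\/} if
it is both the $\cA$-vague and a strong limit of measures
$\lambda_s\in\mathcal S(\cK_s)$, for some subnet $(\cK_s)$ of the net of all
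such $\cK$. Let $\mathcal D$ be the set of these $\gamma$.\medskip

{\bf Theorem 2.} {\it Let the standing assumptions hold and let $c<\infty$.
Then $\mathcal D$ is a nonempty, $\cA$-vaguely compact subset of $\cM(ca)$.
Every $\gamma\in\cM(ca)$ satisfies $\int g\,d\gamma^i\leqslant ca_i$ for all
$i$. If $I^-=\varnothing$, or if $\kappa$ is continuous on
$\overline{A^+}\times\overline{A^-}$, then also}
\begin{equation}
\alpha_ia_i\kappa(x,\gamma)\leqslant C_i\,g(x)\quad\text{\it for all }x\in
S(\gamma^i),\ i\in I.\label{upper}
\end{equation}

{\bf Remark 2.} Together with Theorem~1, this contains \cite[Theorem~5]{Z}.
There, (\ref{upper}) is proved for $\gamma\in\mathcal D$ and, when
$I^-\ne\varnothing$, under the further hypothesis that $\kappa(\cdot,y)\to0$
uniformly on compact sets as $y\to\infty$.\bigskip

{\bf\large 5. The dual class as a polar set}\nopagebreak\medskip

Of the standing assumptions, this section uses only $P\ne\varnothing$. First
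observe that $P^0\ne\varnothing$. Indeed, given $\mu\in P$, choose compact sets
$K_i\subset A_i$ with $\int_{K_i}g\,d\mu^i\geqslant a_i/2$. The restrictions of
$\mu^i$ to $K_i$, normalized to lie in $P_i^0$, are at most $2\mu^i$, so they
form an element of $P^0$. For $\nu\in\cE$ we may thus define
$$e_i(\nu):=\inf_{\sigma\in P_i^0}\alpha_i\kappa(\sigma,\nu)\in[-\infty,\infty).$$
This functional is positively homogeneous and takes the same value on
equivalent measures. For $\mu\in\cE(\overline\cA)$ we write $e_i(\mu)$ for
$e_i(R\mu)$.\medskip

{\bf Lemma 1.} {\it Let $\nu\in\cE$ and $q\in\mathbb R$. The inequality
\begin{equation}
\alpha_ia_i\kappa(x,\nu)\geqslant q\,g(x)\label{ineq}
\end{equation}
holds n.\,e.\ in $A_i$ if and only if $q\leqslant e_i(\nu)$. In that case it
holds $\sigma$-a.\,e.\ for every $\sigma\in P_i$. Consequently,
$e_i(\nu)\leqslant\alpha_i\kappa(\sigma,\nu)$ for all $\sigma\in P_i$.}\medskip

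{\bf Proof.} The set $N$ of points of $A_i$ where (\ref{ineq}) fails is the
intersection of $A_i$ with a Borel set, so it is measurable for each
$\sigma\in P_i$. If $C(N)=0$, then by~(\ref{pos}) no compact subset of $N$ has
positive $\sigma$-measure. Hence (\ref{ineq}) holds $\sigma$-a.\,e., and
integration gives $\alpha_i\kappa(\sigma,\nu)\geqslant q$; in particular,
$e_i(\nu)\geqslant q$. If $C(N)>0$, then by~(\ref{pos}) some $\sigma\in P_i^0$
has support in $N$. Integrating the opposite strict inequality gives
$e_i(\nu)\leqslant\alpha_i\kappa(\sigma,\nu)<q$. For the last assertion, take
$q=e_i(\nu)$ if this is finite.\bx

Thus $e_i(\nu)$ is the $i$th term on the left of~(\ref{intro}), and the next
lemma is the announced identity.\medskip

{\bf Lemma 2.} {\it For every $\nu\in\cE$,}
$$\sum_ie_i(\nu)=\inf_{\mu\in P}\kappa(\mu,\nu)=\inf_{\mu\in P^0}\kappa(\mu,\nu).$$

{\bf Proof.} For $\mu\in P$ we have
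$e_i(\nu)\leqslant\alpha_i\kappa(\mu^i,\nu)$ by Lemma~1. In view
of~(\ref{series}), the sum on the left is therefore well defined in
$[-\infty,\infty)$, independently of the order of its terms, and is at most
the infimum over $P$. That infimum is at most the one over $P^0$.

Now fix $\theta\in P^0$ and a finite set $J\subset I$. Replacing each
$\theta^i$, $i\in J$, by an arbitrary element of $P_i^0$ gives another element
of $P^0$. Hence
$$\inf_{\mu\in P^0}\kappa(\mu,\nu)\leqslant\sum_{i\in J}e_i(\nu)+
\sum_{i\notin J}\alpha_i\kappa(\theta^i,\nu).$$
As $J$ increases to $I$, the last sum tends to $0$ by~(\ref{series}).\bx

By Lemma~1, the conditions (\ref{adm}) say that $q_i\leqslant e_i(\nu)$ for all
$i$ and $\sum_iq_i\geqslant1$. Such $q_i$ exist exactly when
$\sum_ie_i(\nu)\geqslant1$, so Lemma~2 yields
\begin{equation}
\hat\Gamma=\Bigl\{\nu\in\cE:\sum_ie_i(\nu)\geqslant1\Bigr\}
=\bigl\{\nu\in\cE:\kappa(\mu,\nu)\geqslant1\text{ for all }\mu\in P\bigr\}.
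\label{polar}
\end{equation}
\medskip

{\bf\large 6. Cluster points of minimizing nets}\nopagebreak\medskip

{\bf 6.1.} A net whose energies have a finite limit becomes strongly bounded
on passing to a tail, and we do this without mention. Consistency and
(\ref{stand}) enter the proof of Theorem~1 only through the following
lemma.\medskip

{\bf Lemma 3.} {\it Let $(\mu_s)$ be a strongly bounded net in $P$. Then each
$(\mu_s^i)$ is strongly bounded, and $(\mu_s)$ has an $\cA$-vaguely convergent
subnet. If $(\mu_t)$ is any such subnet and $\zeta$ is its limit, then
$\zeta\in\cE(\overline\cA)$, and $\mu_t^i\to\zeta^i$ and $R\mu_t\to R\zeta$
weakly.}\medskip

{\bf Proof.} There is $L<\infty$ such that, for all $\mu\in P$, the negative
terms of the double series in~(\ref{series}) have sum at least $-L$. If
$I^-=\varnothing$ and $\kappa\geqslant0$, take $L=0$. Otherwise (\ref{stand})
holds or $\X$ is compact. In both cases $g_{\inf}>0$, $|a|<\infty$, and
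$\alpha_i\alpha_j\kappa\geqslant-M$ on all $A_i\times A_j$ for one constant
$M\geqslant0$. As $\mu^i(\X)\leqslant a_i/g_{\inf}$, we can take
$L=M|a|^2/g_{\inf}^2$. Keeping only the terms with $i,j\in J$, we obtain
$$\|\mu^J\|^2\leqslant\|\mu\|^2+L\quad\text{whenever $J\subset I^+$ or
$J\subset I^-$}.$$

For compact $K\ne\varnothing$ we have $\mu_s^i(K)\leqslant a_i/\min_Kg$, so a
convergent subnet exists by (F3) and Tychonoff's theorem. For $J$ as above, the
net $(\mu_t^J)$ is strongly bounded and tends vaguely to $\zeta^J$. Hence
$\zeta^J\in\cE^+$ by (F2), and the convergence is weak by consistency. It
remains to take $J=\{i\}$, $I^+$ and $I^-$.\bx

{\bf 6.2.} We now combine Lemmas~2 and~3.\medskip

{\bf Lemma 4.} {\it The set $\cM(a)$ is nonempty and contained in
$\cE(\overline\cA)$. For any $\zeta\in\cM(a)$ and any
$(\mu_s)\in\mathbb M(a)$, we have $\mu_s\to\zeta$ strongly and}
\begin{gather}
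\|\zeta\|^2=\sum_ie_i(\zeta)=w,\label{w}\\
\alpha_ie_i(\zeta)=\lim_s\kappa(\mu_s^i,\zeta)=\lim_s\kappa(\mu_s^i,\mu_s)
=\kappa(\zeta^i,\zeta),\quad i\in I.\label{e}
\end{gather}

{\bf Proof.} Put $w_0:=\inf_{\mu\in P^0}\|\mu\|^2$, so that
$w\leqslant w_0<\infty$. Consider any net $(\mu_t)$ in $P^0$ with
$\|\mu_t\|^2\to w_0$ that has an $\cA$-vague limit $\zeta$. By Lemma~3 such nets
exist, $\zeta\in\cE(\overline\cA)$, and $R\mu_t\to R\zeta$ weakly. For
$\mu\in P^0$ and $0<\tau<1$, convexity gives
$$w_0\leqslant\lim_t\|(1-\tau)\mu_t+\tau\mu\|^2
=(1-\tau)^2w_0+2\tau(1-\tau)\kappa(\mu,\zeta)+\tau^2\|\mu\|^2.$$
The terms of first order in $\tau$ show that $\kappa(\mu,\zeta)\geqslant w_0$.
By Lemma~2, therefore,
$$w_0\leqslant\sum_ie_i(\zeta)=\inf_{\mu\in P}\kappa(\mu,\zeta)
\leqslant\lim_t\kappa(\mu_t,\zeta)=\|\zeta\|^2\leqslant w_0,$$
the last step because a weak limit does not increase the seminorm. So equality
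holds throughout, and for all $\mu\in P$,
\begin{equation}
0\leqslant\|\mu-\zeta\|^2=\|\mu\|^2-2\kappa(\mu,\zeta)+w_0\leqslant\|\mu\|^2-w_0.
\label{near}
\end{equation}
Hence $w=w_0$, and the limits $\zeta$ under consideration are precisely the
elements of $\cM(a)$. This proves (\ref{w}), and (\ref{near}) gives the strong
convergence of every $(\mu_s)\in\mathbb M(a)$ to $\zeta$.

The numbers $\alpha_i\kappa(\mu_s^i,\zeta)-e_i(\zeta)$, $i\in I$, are
nonnegative, and their sum $\kappa(\mu_s,\zeta)-w$ tends to $0$. So each of them
tends to $0$, which is the first equality in~(\ref{e}). The second follows from
$|\kappa(\mu_s^i,\mu_s-\zeta)|\leqslant\|\mu_s^i\|\,\|\mu_s-\zeta\|\to0$.
Finally, the first equality applied to $(\mu_t)$ gives
$\alpha_ie_i(\zeta)=\kappa(\zeta^i,\zeta)$, because $\mu_t^i\to\zeta^i$
weakly.\bx\medskip

{\bf\large 7. Proof of Theorem 1}\nopagebreak\medskip

Take any $\zeta\in\cM(a)$. It is a strong limit of elements of $P$, so
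(\ref{polar}) gives
\begin{equation}
\kappa(\zeta,\nu)\geqslant1\quad\text{for all }\nu\in\hat\Gamma.\label{one}
\end{equation}
If ${\rm cap}\,\cA=\infty$, then $\|\zeta\|^2=w=0$. By~(\ref{one}),
$\hat\Gamma$ and $\Gamma$ are then empty, and (\ref{dual}) holds.

Let $c=1/w<\infty$, and put $\gamma:=c\zeta$, which is an arbitrary element of
$\cM(ca)$. By~(\ref{w}), $\|\gamma\|^2=c$ and $\sum_ie_i(\gamma)=1$. Thus
$R\gamma$, and every measure equivalent to it, lies in $\hat\Gamma$ and has
energy $c$. Conversely, for $\nu\in\hat\Gamma$, (\ref{one}) gives
$$\|\nu-\gamma\|^2=\|\nu\|^2-2c\,\kappa(\zeta,\nu)+c\leqslant\|\nu\|^2-c.$$
This proves (\ref{dual}), and shows that $\hat{\mathcal G}$ and $\mathcal G$ are
the equivalence classes of $R\gamma$ in $\cE$ and of $\gamma$ in
$\cE(\overline\cA)$. By Lemma~4 every net in $\mathbb M(ca)$ converges strongly
to $\gamma$, so the latter class is $\cM'(ca)$. This proves~(i).

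If $\omega\in\hat{\mathcal G}$, then $e_i(\omega)=e_i(\gamma)$ for all $i$. By
Lemma~1, the conditions (\ref{adm}) for $\omega$ read
$$q_i\leqslant e_i(\gamma)\quad(i\in I),\qquad
\sum_iq_i\geqslant1=\sum_ie_i(\gamma).$$
Their only solution is $q_i=e_i(\gamma)$. Hence
$C_i=e_i(\omega)=c\,e_i(\zeta)$, and (\ref{const}) follows from Lemma~1
and~(\ref{e}). This proves~(ii).\bx

{\bf Remark 3.} The conditions (\ref{stand}) served only to provide the
constant $L$ in Lemma~3. In Theorem~1 they can therefore be replaced by the
weaker requirement that
$\alpha_i\alpha_j\kappa(x,y)\geqslant-b_{ij}\,g(x)g(y)$ on $A_i\times A_j$, for
some $b_{ij}\geqslant0$ with $L:=\sum_{i,j}b_{ij}a_ia_j<\infty$.\bigskip

{\bf\large 8. Proof of Theorem 2}\nopagebreak\medskip

{\bf 8.1.} Let $\gamma=c\zeta\in\cM(ca)$, and let $(\mu_t)\in\mathbb M(a)$ tend
$\cA$-vaguely to $\zeta$. Then $\int g\,d\zeta^i\leqslant a_i$ by~(F2), which is
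the asserted bound for $\int g\,d\gamma^i$.

Under the hypothesis for (\ref{upper}), the function
$$f:=\alpha_ia_i\kappa(\cdot,\zeta)-e_i(\zeta)\,g$$
is well defined and l.s.c.\ on $\overline{A_i}$. For $I^-=\varnothing$ this
follows from~(F2). Otherwise let, say, $i\in I^+$. By~(\ref{stand}),
$\zeta^{I^-}$ has finite mass and the continuous function $\kappa$ is bounded on
$\overline{A^+}\times\overline{A^-}$. So on $\overline{A^+}$ the potential of
$\zeta^{I^-}$ is a uniform limit of the finite continuous potentials of its
restrictions to compact sets. As the potential of $\zeta^{I^+}$ is l.s.c., so
is~$f$.

Define an l.s.c.\ function $\psi$ on $\X$ as $\max(f,0)$ on $\overline{A_i}$
and $\infty$ elsewhere. By Lemma~1, $\psi=f$ holds $\mu_t^i$-a.\,e. Hence (F2)
and (\ref{e}) give
$$\int\psi\,d\zeta^i\leqslant\liminf_t\int f\,d\mu_t^i
=a_i\lim_t\bigl[\alpha_i\kappa(\mu_t^i,\zeta)-e_i(\zeta)\bigr]=0.$$
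The open set $\{\psi>0\}$ is thus disjoint from $S(\zeta^i)$. So $f\leqslant0$
on $S(\zeta^i)$, and multiplication by $c$ gives~(\ref{upper}).\medskip

{\bf 8.2.} Each element of $P^0$ is associated with one of the compact
condensers $\cK$ of Sec.~4.2, so the equality $w=w_0$ means that
${\rm cap}\,\cK$ increases to $c$. Each $\cK$ satisfies the standing
assumptions, and $\sigma\mapsto\int g\,d\sigma$ is vaguely continuous on
$\mathfrak M^+(K_i)$. The cluster point furnished by Lemma~4 for $\cK$ is
therefore admissible and of least energy. Rescaling it shows that
$\mathcal S(\cK)\ne\varnothing$.

For any subnet $(\cK_s)$ and any $\lambda_s\in\mathcal S(\cK_s)$, the measures
$(c/{\rm cap}\,\cK_s)\lambda_s$ form a net in $\mathbb M(ca)$, and the factors
tend to $1$. By Lemmas~3 and~4, $(\lambda_s)$ has $\cA$-vague cluster points,
and each of them lies in $\cM(ca)$ and is a strong limit of $(\lambda_s)$. Thus
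$\varnothing\ne\mathcal D\subset\cM(ca)$, and the strong convergence in the
definition of $\mathcal D$ is automatic. Consequently,
$$\mathcal D=\bigcap_{\cK}\ \overline{\bigcup_{\cK'\supset\cK}\mathcal S(\cK')},$$
with $\cA$-vague closures. So $\mathcal D$ is closed. Since
$\int g\,d\gamma^i\leqslant ca_i$ on $\mathcal D$, it is compact by (F3) and
Tychonoff's theorem.\bx

\end{document}
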